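\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rigidity of Real Hypersurfaces in Quaternionic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the corank three distribution of a generic strongly pseudoconvex
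hypersurface in a quaternionic manifold determines its quaternionic CR structure
and the germ of the ambient manifold. The only ambiguity is projective duality,
which occurs only when the ambient manifold is flat. Hypersurfaces of dimension
seven are included. As an application, we extend Pansu's rigidity theorem from
the quaternionic ball to generic strongly convex domains: a strongly convex
domain quasi-isometric to such a domain is projectively equivalent to it or to
its dual. An example shows that genericity cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction.}

A real hypersurface of a complex manifold inherits a corank one distribution and
a complex structure on it. In the strongly pseudoconvex case all the local
geometry resides in the latter, since a contact distribution has no local
invariants. This fact has a large scale counterpart. By Gray's stability theorem
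and the work of Balogh and Bonk \cite{bb}, all smoothly bounded strongly convex
domains in $\C^m$ are quasi-isometric in their Kobayashi metrics.

A real hypersurface $M$ of a quaternionic manifold $N$ of dimension $4n+4\geq8$
carries a corank three distribution $Q$. Kamada and Nayatani \cite{kn}
axiomatized the structure induced on $M$ under the name of quaternionic CR
structure. They showed that it is more general than Biquard's quaternionic
contact structure, which is determined by $Q$ alone. In the quaternionic contact
case the distribution is known to remember a great deal. When it is real
analytic and $n\geq2$, it determines a germ of quaternionic K\"ahler metric
\cite{biq} and is induced on a hypersurface of a quaternionic manifold
\cite{duc}. For the sphere, Pansu \cite{pan} proved that every quasiconformal
homeomorphism is projective, and hence that every quasi-isometry of quaternionic
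hyperbolic space is at bounded distance from an isometry. However, quaternionic
contact hypersurfaces are rare; in $\HH^{n+1}$ they are pieces of quadrics
\cite{imv}. The results on other hypersurfaces known to us, due to Marchiafava,
Ornea and Pantilie \cite{mop} and to Santi \cite{san}, take the whole induced
structure as given. They leave open how much of it, and how much of $N$, can be
recovered from $Q$.

We shall show that generically everything can be recovered, up to one twofold
ambiguity. A hypersurface of $\HH P^{n+1}$ has a Gauss map to the dual
projective space, and this map preserves $Q$. Our main result
(Theorem \ref{main}) concerns an open dense set of compact strongly pseudoconvex
hypersurfaces $M$ in an arbitrary $N$. It says that a diffeomorphism from a
connected open part of $M$ onto \emph{any} hypersurface of \emph{any}
quaternionic manifold extends to a quaternionic isomorphism as soon as it
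preserves $Q$, except that for flat $N$ one may first have to apply the Gauss
map. No analyticity is assumed, and $n=1$ is allowed.

The second result (Theorem \ref{qi}) is an analogue of Pansu's theorem for
spaces which need not have any symmetry. For an open dense set of strongly
convex domains $\Omega\subset\HH^{n+1}$ with the Hilbert metric, every
quasi-isometry of $\Omega$ onto a strongly convex domain comes from a projective
transformation or a projective duality. Thus the quasi-isometry class determines
the domain up to these operations, in complete contrast to the complex case.

Some genericity is necessary: there are domains with algebraic boundary which
are quasi-isometric to the ball without being balls. We do not classify the
exceptional hypersurfaces. For $n\geq3$ we give an explicit condition on the
second fundamental form which implies local rigidity, and it applies to almost
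every real ellipsoid. For $n\leq2$ our condition involves jets of high order and
is not explicit.

The proof runs as follows. The Levi bracket of $Q$ is a net of skew forms, whose
Pfaffian defines a plane curve. A pair of hypersurfaces with the same
distribution solves a system of differential equations, and we study the symbol
of this system by restricting it to that curve. Unless the two quaternionic
structures on $Q$ are equal or dual, the symbol is injective at some covector.
(In dimension seven there is one more degenerate family, which is removed by
adding an equation.) The corresponding solutions therefore depend on fewer
variables than a hypersurface does, and a generic hypersurface takes part in
none of them.

This comparison of numbers of jets goes back to Poincar\'e \cite{poi}. The dual
structure is the quaternionic version of the dual CR structure studied by
Barrett \cite{bar}, and the use of twistor spaces to extend maps follows
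\cite{biq}, \cite{duc}, \cite{mop}. The passage from quasi-isometries to smooth
boundary maps rests on \cite{bs}, \cite{mm}, \cite{cclo} and \cite{cm}.

In \S1 we introduce the dual structure and prove an extension result. The algebra
of the Levi bracket is treated in \S2, and the rigidity theorem is proved in
\S3. The proof of a lemma on generic second fundamental forms occupies \S4.
Convex domains are the subject of \S5. The Appendix contains two auxiliary
results of a more standard nature.

Throughout, $n\geq1$, $m=n+1$ and $d=4n+3$. Quaternionic vector spaces are right
vector spaces, and $I_sX=-Xs$ for $s\in\im\HH$. We put $q(s)=|s|^2$ and extend all
tensors complex linearly. A nonzero $s\in\im\HH\otimes\C$ is \emph{null} if
$q(s)=0$, that is, $s^2=0$. Bilinear forms are written as matrices. A
\emph{family} $\varphi_s$ is linear in $s$ unless another degree is specified.

\section{Real hypersurface and its dual}

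We recall some facts about a quaternionic manifold $N$ of dimension $4m$; see
\cite{sal} and \cite[\S4.1]{cs}. It is real analytic. Locally it carries a
quaternionic vector bundle $V$ of rank $m+1$ (the standard tractor bundle), an
$\HH$-linear connection $\nabla$ with curvature $R$, and a nowhere vanishing
section $v$, such that $Rv=0$ and
$$
\vartheta=\nabla v \bmod v\HH\colon\ TN\longrightarrow V/v\HH
$$
is an isomorphism taking the quaternionic structure to the span of the $I_s$.
Write $TN\otimes\C=E\otimes H$ with $\dim H=2$. Then $R$ induces on $V/v\HH$ the
Weyl tensor $W$, which lies in the irreducible trace-free part of
$S^3E^*\otimes E$. It vanishes if and only if $N$ is \emph{flat}, that is, locally
isomorphic to $\HH P^m$. On $\HH P^m$ the bundle $V$ is trivial, $v\HH$ is the
tautological line, and every quaternionic isomorphism between connected open sets
is the restriction of a projective transformation.

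\begin{Definition}
A \emph{presentation} on a $d$-dimensional manifold $M$ consists of a quaternionic
bundle $V$ of rank $m+1$ with an $\HH$-linear connection, and nowhere vanishing
sections $v$ of $V$ and $\xi$ of $V^*=\Hom_\HH(V,\HH)$, such that $\xi(v)=0$,
$\xi(Rv)=0$, and $\vartheta=\nabla v\bmod v\HH$ maps $TM$ isomorphically onto the
hyperplane $\re\xi=0$ of $V/v\HH$.
\end{Definition}

A real hypersurface of $N$ has local presentations. They are unique up to the
changes of gauge $(v,\xi)\mapsto(va,\lambda a^{-1}\xi)$, where $a$ and $\lambda$
are functions with values in $\HH^*$ and $\R^*$. Given a presentation, set
$$
\Theta=\xi\vartheta=-(\nabla\xi)(v),\quad Q=\ker\Theta,\quad
\theta_s=\re(\Theta s),\quad \omega_s=d\theta_s|_Q .
$$
Through $\vartheta$, the $I_s$ act on $Q$. We call $\omega$ the \emph{Levi
bracket}. With $\beta(X,Y)=(\nabla_X\xi)(\nabla_Yv)$ we have
$d\Theta(X,Y)=\beta(X,Y)-\beta(Y,X)$. Since $\re\Theta=0$, the form
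$B=\re\beta|_Q$ is symmetric. Since $\beta(X,I_sY)=-\beta(X,Y)s$ on $Q$, we obtain
\begin{equation}\label{omega}
\omega_s=I_s^TB-BI_s .
\end{equation}
In particular $\omega_sI_s$ is symmetric. For $M\subset\HH^m$, the form $B$ is the
second fundamental form restricted to $Q$. In any $N$, it takes all symmetric
values as the $2$-jet of $M$ varies with the $1$-jet fixed. The Levi form of
\cite{kn} is
$$
\frac12\Bigl(B(X,X)+\sum_{a=1}^3B(I_aX,I_aX)\Bigr),
$$
and $M$ is \emph{strongly pseudoconvex} if this form is definite. As
$I_1I_2I_3=-1$ and $I_1^TI_2^TI_3^T=1$, we have for any bilinear form $D$
\begin{equation}\label{inj}
I_s^TD=DI_s\ \text{ for all }s\quad\Longrightarrow\quad D=0 .
\end{equation}

\begin{Definition}
Let $P(s)$ be the Pfaffian of $\omega_s$, a form of degree $2n$, and let
$C\subset\C P^2$ be its zero set. A point of $M$, or the form $B$ at it, is
\emph{general} if $P$ is irreducible over $\C$ and is not a multiple of $q$. It is
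\emph{umbilic} if $I_s^TB=-BI_s$ for all $s$.
\end{Definition}

At an umbilic point $P$ is rotation invariant, so such a point is not general.

Suppose that $B$ is nondegenerate. Make $V^*$ a right vector space by
$\zeta\cdot a=\bar a\zeta$, and regard $v$ as the functional
$\zeta\mapsto\overline{\zeta(v)}$. Then $(V^*,\nabla,\xi,v)$ is again a
presentation, which we call the \emph{dual} one. It has the same $\Theta$, and
$\beta(X,Y)$ is replaced by $\overline{\beta(Y,X)}$. Hence it has the same $Q$,
$\omega$ and $B$, while its quaternionic structure is
\begin{equation}\label{dual}
I_s^\dagger=-B^{-1}I_s^TB=-I_s-B^{-1}\omega_s .
\end{equation}
If $M\subset\HH P^m$, the \emph{Gauss map} $\gamma=[\xi]$ sends $x$ to the
quaternionic hyperplane tangent to $Q_x$. It immerses $M$ in the dual projective
space, and induces the dual presentation.

A diffeomorphism between hypersurfaces is a \emph{contact map} if it preserves the
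distributions. By pulling back, it gives two presentations with the same $Q$; we
mark the second by primes. At each point define $s'$ by $\theta'_{s'}=\theta_s$,
and put $J_s=I'_{s'}$ and $q'(s)=q(s')$. Then $\omega'_{s'}=\omega_s$, so that
\begin{equation}\label{J}
J_s^2=-q'(s),\qquad \omega_sJ_s\ \text{ is symmetric}.
\end{equation}

\begin{Definition}
The pair of presentations, or the contact map, is \emph{direct} at a point if
$J\in\R I$ there. It is \emph{dual} at the point if $B$ is nondegenerate and
$J\in\R I^\dagger$.
\end{Definition}

These conditions refer only to the complex structures on $Q$. We now show that
they control the transverse directions as well.

\begin{Proposition}\label{extend}
Suppose that a pair of presentations is direct everywhere and that general points
are dense. Then locally, after a change of gauge, $\vartheta'=G\vartheta$ for an
$\HH$-linear isomorphism $G$. If the pair comes from a contact map
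$f\colon M\to M'$ between hypersurfaces of $N$ and $N'$, then $f$ extends to a
quaternionic isomorphism between neighborhoods of $M$ and $M'$.
\end{Proposition}

\begin{proof}
The two actions of $\HH$ on $Q$ have the same image, and so differ by an inner
automorphism. After a change of gauge we thus have $I'=I$ and $\Theta'=\Theta$.
At a general point choose $z\in V/v\HH$ with $\xi(z)=1$, and define
$T_s\in TM$ by $\vartheta(T_s)=zs$. We claim that
$$
d\theta_s(X,T_s)=0\qquad\text{if $s$ is null, $X\in Q\otimes\C$ and $I_sX=0$}.
$$
Indeed, $\beta(X,T_s)s=(\nabla_X\xi)(z)s^2=0$. Moreover $(\nabla_Xv)s=vb$ for some
$b\in\HH\otimes\C$ with $bs=0$, and hence $\re(\beta(T_s,X)s)=-\re(sb)=0$.

Define $T'_s$ likewise and put $Y_s=T'_s-T_s\in Q$. For null $s$, the vector $Y_s$
is $\omega_s$-orthogonal to $\ker I_s$. By \eqref{omega} this kernel is isotropic
of dimension $2n$, and $\omega_s$ is nondegenerate for all but finitely many null
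lines. Therefore $I_sY_s=0$ on the null cone. It follows that $I_sY_s=q(s)Z$ for
some $Z\in Q$, that is, $\vartheta(Y_s)=\vartheta(Z)s$. Replacing $z$ by
$z+\vartheta(Z)$, we get $T_s=T_s'$. The required $G$ is now given by
$\vartheta(X)\mapsto\vartheta'(X)$ for $X\in Q$, and $z\mapsto z'$. Since
$\vartheta(TM)$ spans $V/v\HH$ over $\HH$, the map $G$ is unique, exists at every
point by continuity, and is smooth and invertible.

In a frame of $V/v\HH$, any presentation satisfies
\begin{equation}\label{structure}
d\vartheta+\alpha\wedge\vartheta+\vartheta\wedge a=Rv\bmod v\HH ,
\end{equation}
where $\alpha$ and $a$ are connection forms with values in
$\mathfrak{gl}(m,\HH)$ and $\HH$. For null $s$ let
$D_s=\{X\in TM\otimes\C\mid\vartheta(X)s=0\}$, a space of dimension $2n+1$. If
$X\in D_s$, then $\vartheta(X)$ has the form $ys$; also $sbs=2\re(bs)s$ for all
$b$. Hence a two-form $\rho=\dot\alpha\wedge\vartheta+\vartheta\wedge\dot a$
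satisfies
\begin{equation}\label{ell}
\rho(X,Y)s=\ell(Y)\vartheta(X)-\ell(X)\vartheta(Y)\quad(X,Y\in D_s),
\qquad \ell=2\re(\dot as).
\end{equation}

Now let both presentations come from hypersurfaces, and choose frames in which
$\vartheta'=\vartheta$. Subtracting the two equations \eqref{structure} and using
\eqref{ell}, we find $\re((a-a')s)=0$ on $D_s$. In other words,
$\mathrm{ad}\,(a-a')(X)$ preserves the line $\C s$ for $X\in D_s$. The fibre of the
twistor space $\mathcal Z$ of $N$ is the conic of null lines. The $(0,1)$-space at
$\C s$ is spanned by the vertical $(0,1)$-vector and the lifts of $\ker I_s$ which
are horizontal for $a$. We have thus shown that $f$ lifts to a CR diffeomorphism
$\mathcal Z|_M\to\mathcal Z'|_{M'}$.

Identify the fibre with the sphere of unit vectors $u\in\im\HH$. The complex
tangent space of $\mathcal Z|_M$ is the kernel of $\sum u_a\theta_a$, whose
differential is $\sum du_a\wedge\theta_a+\sum u_ad\theta_a$. So the tangent line to
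the fibre is isotropic for the Levi form of $\mathcal Z|_M$, but is not in its
kernel. This Levi form therefore has eigenvalues of both signs. By Lewy's theorem
\cite{bog}, CR functions on such a hypersurface extend holomorphically to both
sides. The lift of $f$ and its inverse thus extend to mutually inverse holomorphic
maps of neighborhoods. By uniqueness they commute with the real structures. Since
real rational curves close to a twistor fibre are again fibres, they descend to the
required quaternionic isomorphism.
\end{proof}

In a curved manifold, the dual presentation usually does not come from a
hypersurface.

\begin{Proposition}\label{nodual}
Let $N$ be connected and not flat. There is a closed, nowhere dense analytic set
$\mathcal D$ of $2$-jets of hypersurfaces in $N$ with the following property. If a
contact map is dual on an open set of general points of $M\subset N$, then the
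$2$-jets of $M$ at these points belong to $\mathcal D$.
\end{Proposition}

\begin{proof}
Apply the first part of Proposition \ref{extend} to the dual presentation of $M$
and the presentation of $M'$. By \eqref{structure}, the form
$\rho=R\xi\bmod\HH\xi$ is of the type considered in \eqref{ell}, with
$\vartheta^\dagger$ in place of $\vartheta$. Since $(R\xi)(v)=0$, evaluating
\eqref{ell} on $v$ gives $\ell\wedge\Theta=0$ on $D_s^\dagger$. Hence $\ell$ vanishes
on the kernel of $\Theta$ in $D_s^\dagger$, which is
$\ker I_s^\dagger\subset Q\otimes\C$. We obtain
\begin{equation}\label{weyl}
s\,\xi(W(X,Y)Z)=0\qquad(s\text{ null},\ X,Y\in\ker I_s^\dagger,\ Z\in Q).
\end{equation}
Here $\ker I_s^\dagger$ is the image of $B^{-1}I_s^T$. After clearing denominators,
\eqref{weyl} defines a closed analytic set $\mathcal D$.

Suppose that $\mathcal D$ has an interior point. For an open set of $1$-jets,
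\eqref{weyl} then holds for all nondegenerate complex $B$. Now $\ker I_s^\dagger$ is
the $B$-orthogonal space of $\ker I_s$, and it can be any complement of $\ker I_s$.
Hence $\xi(W(X,Y)Z)=0$ for all $X,Y,Z\in\ker\xi$. This holds for an open set of
$\xi$, and so for all $\xi$. The tensors $W$ with this property form a submodule. It
is proper, since it does not contain $\epsilon^3\otimes e$ for nonzero
$\epsilon\in E^*$ and $e\in E$ with $\epsilon(e)=0$. Thus $W$ vanishes on an open
set, and $N$ is flat by analyticity.
\end{proof}

\section{Algebra of the Levi bracket}

In this section we work at one point. Let $\cL_0$ be the space of families
$S\omega_s$ with $S\in\Hom(Q^*,Q)$, and let $\cL=\R I+\cL_0$.

\begin{Lemma}\label{generic}
For all symmetric forms $B$ on $\HH^n$ outside a proper algebraic subset, the
following hold.
\begin{enumerate}
\item[(i)] $B$ is general and $C$ is smooth.
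\item[(ii)] If $n\geq2$, there is no nonzero $D\in\End Q$ with $\omega_sD$
symmetric for all $s$.
\item[(iii)] If $n\geq3$, every family $\varphi_s\in\End Q$ with
$\omega_s\varphi_s$ symmetric belongs to $\cL$.
\end{enumerate}
\end{Lemma}

The proof is given in \S4. For the rest of this section $B$ is assumed to be
general. Then $I\notin\cL_0$, because $I_s$ is invertible at a generic point of $C$.
Let $\omega_s^\#=P(s)\omega_s^{-1}$. This is a skew matrix of forms of degree
$2n-1$, which does not vanish identically on $C$. For a family $\varphi$ we have
\begin{equation}\label{divide}
\varphi_s\omega_s^\#=0\ \text{ on }C\quad\Longrightarrow\quad\varphi\in\cL_0 ,
\end{equation}
since $\varphi_s\omega^\#_s$ is then $P(s)$ times a constant matrix.

\begin{Lemma}\label{covector}
Let $\mathcal A$ be a real vector space of families $\varphi$ with
$\omega_s\varphi_s$ symmetric. Suppose that $\dim\mathcal A\leq2$ and
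$\mathcal A\cap\cL_0=0$. Then for almost every $\eta\in Q^*$ the equation
\begin{equation}\label{symb0}
\eta^T\varphi_s+X^T\omega_s=t(s)\eta^T\qquad\text{for all }s,
\end{equation}
in the unknowns $\varphi\in\mathcal A$, $X\in Q$ and $t\in(\im\HH)^*$, has only the
zero solution.
\end{Lemma}

\begin{proof}
Let $Y(\varphi,t)\subset Q\otimes\C$ be the span of the images of
$(\varphi_s-t(s))\omega_s^\#$ for $s\in C$. It is invariant under conjugation.
Multiplying \eqref{symb0} by $\omega_s^\#$, we see that $\eta$ annihilates it.

We claim that $\dim Y(\varphi,t)\geq2$ if $(\varphi,t)\neq0$. If
$Y(\varphi,t)=0$, then $\varphi_s-t(s)=S\omega_s$ by \eqref{divide}. Multiplying by
$\omega_s$ and taking skew parts gives $t(s)=-S_-\omega_s$, where $S_-$ is the skew
part of $S$. So $t$ vanishes on $C$, whence $t=0$ and
$\varphi\in\mathcal A\cap\cL_0=0$. Next, since
$\omega_s\varphi_s=-\varphi_s^T\omega_s$, the image of
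$(\varphi_s-t(s))\omega_s^\#$ lies in $\ker\omega_s$ for $s\in C$. If $Y(\varphi,t)$
were a line, it would lie in $\ker\omega_s$ for generic $s\in C$, and hence for all
$s$. This contradicts $P\neq0$ and proves the claim.

The map $\varphi_s$ preserves the image of $\omega_s^\#$. So if
$\det(\varphi_s-t(s))$ does not vanish identically on $C$, then $Y(\varphi,t)$ is
the fixed space spanned by the images of the $\omega_s^\#$, $s\in C$. For a given
$\varphi$, only finitely many $t$ make this determinant vanish on $C$, since they are
roots of one polynomial over the function field of $C$. Thus the $\eta$ admitting a
solution with $(\varphi,t)\neq0$ lie in a semialgebraic family, with at most one
parameter, of subspaces of codimension at least two. For any other $\eta$ we get
$\varphi=0$, $t=0$, and then $X=0$.
\end{proof}

\begin{Lemma}\label{proportional}
Suppose that a pair of presentations satisfies $J_s=cI_s+S\omega_s$ at a general
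point. Then $S$ is symmetric, and
\begin{equation}\label{kappa}
cI_sS-cSI_s^T+S\omega_sS=\kappa\,\omega_s^\#
\end{equation}
for a constant $\kappa$, which is zero if $n\geq2$. If $\kappa=0$, the pair is direct
or dual at this point.
\end{Lemma}

\begin{proof}
By \eqref{J}, $\omega_sS\omega_s$ is symmetric, and hence so is $S$. Expanding
$J_s^2$ and using $\omega_sI_s=-I_s^T\omega_s$, we get
$$
(cI_sS-cSI_s^T+S\omega_sS)\,\omega_s=c^2q(s)-q'(s).
$$
The quadratic form on the right vanishes on $C$. So it equals $\kappa P$, with
$\kappa=0$ if $n\geq2$, and \eqref{kappa} follows.

Let $\kappa=0$. Then $q'=c^2q$ and $c\neq0$. Put $K=J/c$ and replace $S$ by $S/c$, so
that $K_s=I_s+S\omega_s$ and $K_sS=SI_s^T$. The $K_a$ form an orthonormal basis of the
second quaternionic structure, so $K_1K_2K_3$ is a scalar. The image $U$ of $S$ is
invariant under $K$ and $I$. On $Q/U$ we have $K=I$, and the scalar is $-1$. On $U$
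it is $+1$, since $K_1K_2K_3S=SI_1^TI_2^TI_3^T=S$. Hence $U=0$ or $U=Q$. In the
first case the pair is direct. In the second, \eqref{kappa} and \eqref{omega} give
$I_s^T(B-S^{-1})=(B-S^{-1})I_s$. Then $B=S^{-1}$ by \eqref{inj}, and
$K=-I^\dagger$ by \eqref{dual}.
\end{proof}

\section{Rigidity theorem}

\begin{Theorem}\label{main}
Let $N$ be a connected quaternionic manifold of dimension $4n+4\geq8$. In the space
of closed strongly pseudoconvex hypersurfaces of $N$, with the $C^\infty$ topology,
there is an open dense set whose members $M$ have the following property. Let
$U\subset M$ be open and connected, and let $f$ be a contact map of $U$ onto a smooth
real hypersurface of any quaternionic manifold $N'$. Then either
\begin{enumerate}
\item[(i)] $f$ extends to a quaternionic isomorphism between neighborhoods of $U$
and $f(U)$; or
\item[(ii)] $N$ is flat and, in a projective chart about any point of $U$, the Gauss
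map $\gamma$ is an immersion and locally $f=F\circ\gamma$, where $F$ is a
quaternionic isomorphism from an open subset of the dual projective space onto one
of $N'$.
\end{enumerate}
\end{Theorem}

The main step is the following

\begin{Proposition}\label{count}
There are an integer $k=k(n)$ and a closed subanalytic set $\Sigma$ of codimension
greater than $d$ in the manifold of $k$-jets of hypersurfaces in $N$, with the
following property. If $x$ is a general point of $M\subset N$ and
$j^k_xM\notin\Sigma$, then every contact map defined near $x$ is direct or dual at
$x$.
\end{Proposition}

Since $N'$ is arbitrary, we need to know that quaternionic structures have few jets.
The next lemma is proved in Appendix \ref{ap_jets}.

\begin{Lemma}\label{jets}
There are semialgebraic sets $\mathcal N_k$ of $k$-jets at $0$ of $\HH^m$-valued
coframes on $\R^{4m}$, with $\dim\mathcal N_k=O(k^{2n+3})$, having the following
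property. About any point of any quaternionic manifold of dimension $4m$, one can
choose coordinates, the section $v$ and a frame of $V/v\HH$ so that
$j^k_0\vartheta\in\mathcal N_k$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{count}]
\emph{The equations.} Cover $N$ by a locally finite family of compact coordinate
boxes, on a neighborhood of each of which $\vartheta$ is an analytic $\HH^m$-valued
coframe. Write $M$ locally as a graph $p\colon\R^d\to N$ over a coordinate
hyperplane, and put $p'=f\circ p$. Normalize $\xi$ and $\xi'$ to be unit covectors of
$\HH^m$. Then $w=(p,\xi,p',\xi',\Lambda)$ satisfies
\begin{equation}\label{system}
\begin{gathered}
\re\Theta=0,\qquad\Theta'=\Lambda\Theta,\\
\re d\Theta=0,\qquad d\Theta'=d\Lambda\wedge\Theta+\Lambda\,d\Theta
\end{gathered}
\end{equation}
for a function $\Lambda$ with values in $GL(\im\HH)$, which we let act trivially on
$\R$. Here $\Theta=\xi\,p^*\vartheta$, the symbol $d\Theta$ stands for
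$d\xi\wedge p^*\vartheta+\xi\,p^*d\vartheta$, and likewise with primes. Thus
\eqref{system} is of first order in $w$. In rational charts of the unit spheres, it
is rational in $w$, $Dw$ and the $1$-jets of $\vartheta$ and $\vartheta'$.

\smallskip
\emph{The count.} Consider any first order system of this rational type. Call a
solution \emph{determined} at $x$ if there is a covector $\eta$ such that no variation
$\delta(Dw)=\dot w\otimes\eta$ with $\dot w\neq0$ preserves the equations at $x$ to
first order. Take linear coordinates with $\eta=dx_1$. Then some subsystem has an
invertible Jacobian with respect to $\partial_1w$. Differentiate this subsystem and
argue by induction, first on the order and then on the number of $x_1$-derivatives.
We find that $j_x^kw$ is a rational function of $\eta$, of $j_x^1w$, of the
derivatives of $w$ with respect to $x_2,\dots,x_d$ only, and of the $k$-jets of
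$\vartheta$ and $\vartheta'$.

By Lemma \ref{jets} we may assume that $j^k\vartheta'\in\mathcal N_k$. For a fixed
point of $N$, the number of parameters is then
$O(k^{d-1})+O(k^{2n+3})=O(k^{d-1})$. On the other hand, the $k$-jets of hypersurfaces
through that point form a manifold of dimension $\binom{k+d}{d}-1$. So for large $k$,
the jets $j^k_xM$ arising from determined solutions lie in a set of codimension
greater than $d$, defined by a semialgebraic condition on $(j^k\vartheta,j^k_xM)$. Over
a compact box its closure is subanalytic and has the same dimension. We let $\Sigma$
be the union of these closures over all boxes and over the finitely many systems
used in this proof.

\smallskip
\emph{The symbol.} Let $\eta|_Q\neq0$, and suppose that $\dot w\otimes\eta$ preserves
\eqref{system} to first order. The first equation says that $\dot p$ is tangent to
$M$, so $\dot p=0$ because $p$ is a graph. The second gives $\dot p'=Dp'(X)$ with
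$X\in Q$. Write $\dot\xi'=D\xi'(X)+\chi$. The terms containing $X$ amount to composing
$Dp'$ and $D\xi'$ with $1+\varepsilon X\otimes\eta$, and therefore
$$
\delta(d\Theta)=\eta\wedge\dot\xi\vartheta,\qquad
\delta(d\Theta')=\eta\wedge\iota_Xd\Theta'+\eta\wedge\chi\vartheta' .
$$
Taking real parts gives $\re(\dot\xi\vartheta)=u\eta$ and
$\re(\chi\vartheta')=u'\eta$ on $TM$, for some real numbers $u,u'$. These numbers
determine $\dot\xi$ and $\chi$, which are tangent to the unit sphere. From now on we
also write $\eta$ for $\eta|_Q$. The space $Q$ and the family $I$ do not vary, while
\begin{equation}\label{variation}
\delta\omega_s=u(I_s^T\eta\eta^T-\eta\eta^TI_s),\qquad
\delta J_s=[J_s,X\eta^T].
\end{equation}
The last equation of \eqref{system}, restricted to $Q$, becomes
$\eta\wedge(u\,\eta\circ I_s-u'\eta\circ J_s+\iota_X\omega_s)=0$. That is,
\begin{equation}\label{symbol}
\eta^T(uI_s-u'J_s)+X^T\omega_s=t(s)\eta^T
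\end{equation}
for a linear form $t$. If $u$, $u'$ and $X$ vanish, the same equation on $TM$ gives
$\eta\wedge\dot\Lambda\Theta=0$. Then $\dot\Lambda=0$, and so $\dot w=0$.

If $J\notin\cL$ at a general point, Lemma \ref{covector} applies to the span of $I$
and $J$, and the solution is determined there. Under the hypotheses of the
proposition, which are open conditions on $x$, we therefore have $J\in\cL$ on a
neighborhood of $x$. By Lemma \ref{proportional}, it remains to exclude the case that
$n=1$ and $\kappa\neq0$ at $x$.

\smallskip
\emph{Dimension seven.} In this case we add the condition $J\in\cL$ to
\eqref{system}. The objects $Q$, $I$, $J$ and $\omega$ are rational functions of the
$1$-jet, and the map $(c,S)\mapsto cI+S\omega$ is injective. So the condition is the
vanishing of certain minors, and in each of finitely many charts we obtain a system
of the type considered above. If $J=cI+S\omega$ at $x$, the linearization of the new
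equations is $\delta J-S\,\delta\omega\in\cL$.

Apply Lemma \ref{covector} to \eqref{symbol} with $\mathcal A=\R I$. For almost every
$\eta$ it gives $u=cu'$ and $X=u'S\eta$. Then \eqref{variation} and \eqref{kappa}
yield
$$
\delta J_s-S\,\delta\omega_s
=u'\bigl(\kappa\,\omega_s^\#\eta\eta^T-S\eta\eta^TS\,\omega_s\bigr).
$$
If this family lies in $\cL$, there is a number $\dot c$ such that
$$
u'\kappa\,(\omega_s^\#\eta)(\eta^T\omega_s^\#)=\dot c\,I_s\omega_s^\#\qquad\text{on }C .
$$
The left side has rank at most one, whereas $I_s\omega_s^\#$ has rank two at a generic
point of $C$. Hence $\dot c=0$. As $\omega_s^\#\eta\not\equiv0$ on $C$ for almost
every $\eta$, we get $u'=0$, and then $u=0$ and $X=0$. Thus the solution of the
enlarged system is determined at $x$, contrary to $j^k_xM\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal E$ be the set of $2$-jets which are not general, together with
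$\mathcal D$ if $N$ is not flat. It is a closed nowhere dense analytic set, by
Lemma \ref{generic} and Proposition \ref{nodual}. The umbilic jets have codimension
$3n(2n+1)>d$. We require that $j^kM$ miss $\Sigma$, that $M$ have no umbilic point,
and that $j^2M$ be transverse to a Whitney stratification of $\mathcal E$. By Thom's
transversality theorem these conditions hold on an open dense set. The points with
$j^2_xM\notin\mathcal E$ are then open and dense in $M$.

Let $U_1\subset U$ be the closed set where $f$ is direct, and let $U_2$ be the closure
in $U$ of the set of general points where $f$ is dual. By Proposition \ref{count},
$U=U_1\cup U_2$. On $U_2$ we have, by continuity,
$$
BJ_s=cI_s^TB,\qquad c^2q=q' .
$$
At a point of $U_1\cap U_2$ this would give $BI_s=\pm I_s^TB$, and by \eqref{inj} the
point would be umbilic. Hence $U=U_1$ or $U=U_2$. In the first case
Proposition \ref{extend} gives (i).

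In the second case $\omega_s=B(J_s/c-I_s)$. If $X\in\ker B$, it follows that
$B(I_aX,I_aX)=\omega_a(X,I_aX)=0$ for $a=1,2,3$, and $X=0$ by strong pseudoconvexity.
Thus $f$ is dual at every point, and $N$ is flat by Proposition \ref{nodual}. The
Gauss map is an immersion, and (ii) follows by applying Proposition \ref{extend} to
$f\circ\gamma^{-1}$.
\end{proof}

For $n\geq3$ the count of jets can be replaced by a finite computation.

\begin{Proposition}\label{explicit}
Let $n\geq3$, and let $x$ be a general point of a strongly pseudoconvex hypersurface of
$\HH P^m$, at which property {\rm(iii)} of Lemma \ref{generic} holds. Then the
conclusion of Theorem \ref{main} holds for all connected open sets $U$ in a
neighborhood of $x$.
\end{Proposition}

\begin{proof}
The hypothesis is an open condition, and it gives $J\in\cL$ by \eqref{J}. By
Lemma \ref{proportional}, a contact map is direct or dual at every point near $x$. None
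of these points is umbilic, and we conclude as above.
\end{proof}

\section{Proof of Lemma \ref{generic}}

The conditions are Zariski open, so it is enough to satisfy each of them with a
complex form $B$. In this section write $Q\otimes\C=E\otimes H$ with $\dim E=2n$, and
$I_s=1\otimes\sigma_s$. Let $\epsilon$ be the area form of $H$. Decomposing $B$ in
$(S^2E^*\otimes S^2H^*)\oplus(\Lambda^2E^*\otimes\epsilon)$, we see that \eqref{omega}
becomes
$$
\omega_s=A_s\otimes\epsilon+F\otimes\epsilon\sigma_s ,
$$
where $A_s$ is an arbitrary family of symmetric forms on $E$, and $F$ is an arbitrary
skew form. For $F=0$ we have $P=\pm\det A_s$. The symmetric determinantal hypersurface
is singular only in codimension three of the ambient space. By Bertini's theorem we
can thus fix $A$ so that $\det A_s$ defines a smooth curve $C$, different from the null
conic. This proves (i).

Put $j=0$ for (ii) and $j=1$ for (iii), so that $n\geq j+2$. We first choose $F$ with
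the following property:
\begin{equation}\label{F}
g(s)F=A_sT_s-T_s^TA_s\quad\Longrightarrow\quad g=0,
\end{equation}
whenever $g$ is a form of degree $j+1$ and $T_s\in\End E$ has degree $j$. On $\C P^2$
there are exact sequences
\begin{gather*}
0\to\mathcal F\to\End E\otimes\cO(-1)\to\Lambda^2E^*\otimes\cO\to0,\\
0\to S^2E\otimes\cO(-2)\to\mathcal F\to\cO_C(-1)\to0 .
\end{gather*}
The first is defined by $T\mapsto AT-T^TA$. The maps in the second are $S\mapsto SA$ and
the eigenvalue of $T$ on the line $\ker A$. Exactness is seen from the local normal form
$A=\mathrm{diag}(x,1,\dots,1)$, where $x$ is a local equation of $C$. Since $\cO(-1)$ and
$\cO(-2)$ have no cohomology, we obtain
$$
\Lambda^2E^*\cong H^1(\mathcal F)\cong H^1(\cO_C(-1))\cong H^0(\cO_C(2n-2))^* .
$$
Thus $F$ corresponds to an arbitrary linear functional $\mu$ on forms of degree $2n-2$.
The connecting maps commute with multiplication by $g$. So the hypothesis of \eqref{F}
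implies $\mu(gh)=0$ for all $h$ of degree $2n-3-j$. Let $\mu$ be the sum of the
evaluations at three points not on a line if $j=0$, and at six points not on a conic if
$j=1$. As $2n-3-j\geq j+1$, the form $h$ can take any values at these points. Hence $g$
vanishes at all of them, and $g=0$.

Now let $\omega^t_s=A_s\otimes\epsilon+tF\otimes\epsilon\sigma_s$, and let $\mathcal K^t$
be the space of families $\varphi$ of degree $j$ with $\omega_s^t\varphi_s$ symmetric.
For $j=1$ it contains $I$ and the $S\omega^t$ with $S$ symmetric. We call the span of
these the obvious solutions; for $j=0$ only zero is obvious. Their dimension is constant
near $t=0$.

An element $\varphi$ of $\mathcal K^0$ preserves $\ker\omega^0_s=\ker A_s\otimes H$ along
$C$. It acts there by a section of $\End H\otimes\cO_C(j)$, which is the restriction of a
family $\psi_s\in\End H$ of degree $j$. By the argument for \eqref{divide},
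$\varphi=1\otimes\psi+S\omega^0$, with $S=0$ if $j=0$. Taking the skew part of
$\omega^0\varphi$, as in Lemma \ref{covector}, shows that $\psi$ is trace-free and $S$ is
symmetric.

Suppose that $\mathcal K^t$ contained more than the obvious solutions for generic $t$.
The spaces $\mathcal K^t$ with small $t\neq0$ extend to a holomorphic bundle over a disc.
Its fibre at $0$ contains the obvious solutions and also an element $1\otimes\psi$, where
$\psi\neq0$ if $j=0$ and $\psi\notin\C\sigma$ if $j=1$. Differentiating a section through
this element, we find a family $\varphi^1$ of degree $j$ such that
$$
F\otimes\epsilon\sigma_s\psi_s+(A_s\otimes\epsilon)\varphi_s^1
$$
is symmetric. Take its component in $\Lambda^2E^*\otimes S^2H^*$. This shows that every
matrix entry $g$ of $[\sigma_s,\psi_s]$ satisfies the hypothesis of \eqref{F}. Therefore
$[\sigma_s,\psi_s]=0$ for all $s$. This forces $\psi=0$ if $j=0$, and $\psi\in\C\sigma$ if
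$j=1$, a contradiction. \hfill$\square$

\section{Quasi-isometries of convex domains}

By a \emph{strongly convex domain} we mean a bounded convex domain $\Omega\subset\HH^m$
whose boundary $M$ is smooth and has positive definite second fundamental form. Its
\emph{dual} $\Omega^*$ is the set of quaternionic projective hyperplanes which miss
$\overline\Omega$. The \emph{Hilbert metric} of $\Omega$ (see \cite{dub}, \cite{zim}) is
the projectively invariant distance
$$
d_\Omega(x,y)=\sup_{\xi,\zeta}\,\log\frac{|\xi(y)|\,|\zeta(x)|}{|\xi(x)|\,|\zeta(y)|},
$$
where $\xi,\zeta$ range over the quaternionic affine functions without zeros in $\Omega$.
For the ball it is a multiple of the quaternionic hyperbolic distance.

\begin{Theorem}\label{qi}
For every $m\geq2$, there is an open dense set of strongly convex domains
$\Omega\subset\HH^m$, in the $C^\infty$ topology, with the following property. Let
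$\Omega'\subset\HH^m$ be any strongly convex domain, and let
$\Phi\colon\Omega\to\Omega'$ be a quasi-isometry of the Hilbert metrics. Then there is a
projective isomorphism $G$ such that either
\begin{enumerate}
\item[(i)] $G(\Omega)=\Omega'$, and $\Phi$ is at bounded distance from $G$; or
\item[(ii)] $G(\Omega^*)=\Omega'$, and the boundary map of $\Phi$ is $G\circ\gamma$.
\end{enumerate}
In both cases $\Phi$ preserves distances up to a bounded additive error.
\end{Theorem}

We need two lemmas. Let $d_C$ be a Carnot-Carath\'eodory distance of $(M,Q)$. For
$x\in\Omega$, let $\delta(x)$ be its Euclidean distance to $M$ and $\pi(x)$ a nearest
point of $M$. The first lemma is the analogue of the estimate in \cite{bb}.

\begin{Lemma}\label{distance}
With $D=\delta(x)+\delta(y)+d_C(\pi(x),\pi(y))^2$, we have
$$
d_\Omega(x,y)=\log\frac{D^2}{\delta(x)\delta(y)}+O(1).
$$
\end{Lemma}

\begin{proof}
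Let $\nu_p$ be the outer unit normal at $p\in M$, and $\nu_p^*$ its conjugate transpose.
Strong convexity and the ball-box theorem \cite{nsw} give
$$
\re\nu_p^*(p-y)\gtrsim\delta(y)+|p-y|^2,\qquad
d_C(p,p')^2\asymp|\nu_p^*(p-p')|+|p-p'|^2 .
$$
It follows that $|\nu_p^*(p-y)|\asymp\delta(y)+d_C(p,\pi(y))^2$. Put $p=\pi(x)$. It
suffices to show that $\sup_\xi|\xi(y)|/|\xi(x)|\asymp D/\delta(x)$. The lower bound
comes from $\xi=1$ and $\xi=\nu_p^*(p-\cdot\,)$.

For the upper bound let $\xi$ be nonconstant. Since $\xi(\Omega)$ is convex, we may
multiply $\xi$ on the left by a quaternion so that $\re\xi>0$ on $\Omega$ and the linear
part of $\xi$ is $-\nu_r^*$ for some $r\in M$. Then
\begin{gather*}
|\xi(x)|\geq\re\nu_r^*(r-x)\gtrsim\delta(x)+|r-p|^2,\\
|\xi(y)-\xi(x)|\lesssim|\nu_p^*(y-x)|+|r-p|\,|y-x|\lesssim D+|r-p|^2,
\end{gather*}
and the bound follows.
\end{proof}

Thus $x\mapsto(\pi(x),\sqrt{\delta(x)})$ identifies $(\Omega,d_\Omega/2)$, up to a bounded
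additive error, with the hyperbolic cone over $(M,d_C)$ of Bonk and Schramm. By
\cite[\S\S6--8]{bs}, this cone is Gromov hyperbolic and roughly geodesic with boundary
$M$, and a quasi-isometry between such cones induces a quasisymmetric, hence
quasiconformal, homeomorphism of the boundaries. Two quasi-isometries with the same
boundary map are at bounded distance. Indeed $M$ is connected, so every point is uniformly
close to the center of an ideal triangle. Conversely, a contact map $M\to M'$ is
bi-Lipschitz for $d_C$. By Lemma \ref{distance} it extends to a quasi-isometry which
preserves distances up to a bounded error. In particular, case (ii) does occur whenever
$\Omega^*$ is strongly convex in some affine chart, for instance when $\Omega$ is close to
the ball.

\begin{Lemma}\label{regular}
There is a proper algebraic set $\mathcal B$ of symmetric forms on $\HH^n$, invariant
under changes of frame and gauge, with the following property. A quasiconformal
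homeomorphism $f\colon M\to M'$ between boundaries of strongly convex domains is a smooth
contact map near every point where $B\notin\mathcal B$.
\end{Lemma}

\begin{proof}
By Margulis and Mostow \cite{mm}, at almost every point $f$ has a differential, which is
an isomorphism of the Levi brackets. Its dilatation on $Q$ is uniformly bounded.
Normalizing these isomorphisms and passing to limits, we see that the Levi brackets at
$x$ and $f(x)$ are isomorphic for every $x$. We shall attach to the Levi brackets smooth
conformal classes of metrics on $Q$ and $Q'$ which are preserved by all isomorphisms.
Then $f$ is smooth by Lemma \ref{conformal} in the Appendix.

If $n=1$, then $\omega_s$ is nondegenerate for all real $s\neq0$, because $B$ is definite.
So the $\omega_s$ are the self-dual forms of a unique oriented conformal structure, and we
may take $\mathcal B$ to be empty.

Let $n\geq2$. Let $\mathcal Y$ be the semialgebraic set of families of skew forms on
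$\R^{4n}$ which are equivalent to one of the form \eqref{omega} under
$\mathcal G=GL(4n,\R)\times GL(3,\R)$. A smooth plane curve of degree at least four has
finitely many automorphisms. So by Lemma \ref{generic} (i) and (ii), the stabilizer of a
generic element of $\mathcal Y$ is a finite extension of the dilations, and it fixes a
conformal class on $\R^{4n}$. Choose semialgebraically a point and a fixed class in each
orbit which has one, and translate them by $\mathcal G$. This gives an equivariant
semialgebraic map $g$ from a dense subset of $\mathcal Y$ to the conformal classes.

Let $\mathcal Y_0$ be the set of points near which $\mathcal Y$ is a submanifold and $g$
is defined and smooth. It is open and invariant, and its complement lies in a
semialgebraic set of dimension less than $\dim\mathcal Y$. The polynomial map from
$\mathcal G\times\{B\}$ onto $\mathcal Y$ has rank $\dim\mathcal Y$ almost everywhere.
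Hence the Zariski closure $\mathcal B$ of the set of $B$ with $\omega\notin\mathcal Y_0$
is proper. If $B\notin\mathcal B$ at $x$, the Levi brackets near $x$ and near $f(x)$ lie in
$\mathcal Y_0$, and $g$ provides the required classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qi}]
Impose on $M$ the conditions in the proof of Theorem \ref{main}, after adding to
$\mathcal E$ the jets with $B\in\mathcal B$. The set $M_0$ where $j^2M\notin\mathcal E$ is
the complement of a closed stratified set of positive codimension. Let $f$ be the boundary
map of $\Phi$. By Lemma \ref{regular} and Theorem \ref{main}, on each component of $M_0$ it
has the form $G$ or $G\circ\gamma$ with $G$ projective.

Let $\Gamma$ be a small piece of a stratum of codimension one, and let $F_1$ and $F_2$ be
the expressions of $f$ on its two sides. They are smooth on all of $M$ and agree on
$\Gamma$. We claim that $F_1=F_2$. Since $Q$ is bracket generating, there is a point
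$x\in\Gamma$ at which $T_x\Gamma=\ker\eta$ with $\eta|_Q\neq0$. By continuity from either
side, $dF_1$ and $dF_2$ are isomorphisms $T_xM\to T_{f(x)}M'$ which preserve the
distributions and the Levi brackets. Hence $dF_1^{-1}dF_2=1+X\otimes\eta$ with $X\in Q$.
This map is the identity on $TM/Q$, so it preserves every $\omega_s$, and
$\eta\wedge\iota_X\omega_s=0$ on $Q$. If $X\neq0$, the three forms $\iota_X\omega_a$ are
independent because $B$ is definite. Therefore $X=0$ and $dF_1=dF_2$ at $x$.

As $x$ is not umbilic, it cannot be both direct and dual. So $F_1$ and $F_2$ are of the
same type, and they differ by a projective transformation which fixes a
$(4n+2)$-dimensional submanifold pointwise. The fixed set of a nontrivial projective
transformation is a finite union of quaternionic projective spaces of real dimension at
most $4n$ and complex ones of real dimension at most $2n+2$. This proves the claim.

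The strata of higher codimension do not disconnect $M$. Hence $f=G$ or $f=G\circ\gamma$ on
all of $M$. The domain $\Omega$, respectively $\Omega^*$, is a component of the complement
of $M$, respectively $\gamma(M)$, and it misses some hyperplane. The exterior of $\Omega'$
in $\HH P^m$ meets every hyperplane. So $G$ maps $\Omega$, respectively $\Omega^*$, onto
$\Omega'$. The remaining assertions follow from the remarks after Lemma \ref{distance}.
\end{proof}

Real ellipsoids are among the basic examples in \cite{kn}. For them we obtain

\begin{Corollary}
Let $m\geq4$. For almost every positive definite real quadratic form $h$ on $\HH^m$, a
strongly convex domain with real analytic boundary which is quasi-isometric to the
ellipsoid $\Omega=\{h<1\}$ is projectively equivalent to $\Omega$ or to $\Omega^*$.
\end{Corollary}

\begin{proof}
At the boundary point with a prescribed normal, $B$ is a multiple of the restriction of $h$
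to a fixed quaternionic hyperplane. For almost every $h$, Lemma \ref{regular} and
Proposition \ref{explicit} apply at this point, so the boundary map is $G$ or
$G\circ\gamma$ near it. Two compact connected analytic hypersurfaces which share an open
piece coincide, and we conclude as above.
\end{proof}

\begin{Example}
Let $\Omega=\{z\in\HH^m\mid|z|^2+|z_1|^4<1\}$. On its boundary we may take
$$
\Theta=(1+2|z_1|^2)\,\bar z_1dz_1+\sum_{j\geq2}\bar z_jdz_j=\im\sum_j\bar y_jdy_j,
$$
where $y_1=(1+2|z_1|^2)^{1/2}z_1$ and $y_j=z_j$ for $j\geq2$. Hence $z\mapsto y/|y|$ is a
contact map onto the unit sphere, and $\Omega$ is quasi-isometric to quaternionic
hyperbolic space. At points where $z_1\neq0$ and $(z_2,\dots,z_m)\neq0$, the form $B$ is
the sum of a hermitian form and a form of rank one, so these points are not umbilic. Thus
the boundary is not projectively equivalent to a sphere, even locally. Since the dual of a
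ball is a ball, neither Theorem \ref{main} nor Theorem \ref{qi} holds without a genericity
assumption.
\end{Example}

\section{Appendix.}

\subsection{Jets of quaternionic structures}\label{ap_jets}

\begin{proof}[Proof of Lemma \ref{jets}]
Let $\widetilde N$ be the total space of $v\HH\setminus0$, and let $e$ be the tautological
section of the pull-back of $V$. The map $\nabla e$ identifies $T\widetilde N$ with $V$.
Since $R(\cdot,\cdot)e=0$, the connection becomes torsion-free. It preserves the
hypercomplex structure, and $\nabla e$ is the identity. Write
$V\otimes\C=\widetilde E\otimes H$. The first Bianchi identity places $R$ in
$S^3\widetilde E^*\otimes\widetilde E$; see \cite{sal}.

The values $R,\nabla R,\dots,\nabla^kR$ at a point satisfy the polynomial equations
obtained by differentiating this condition, the second Bianchi identity, the Ricci
identities and $R(\cdot,\cdot)e=0$. Suppose that two solutions of these equations agree
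below order $j$. The difference of their terms of order $j$ is symmetric in all
$\widetilde E^*$-indices and in the $j$ derivative indices from $H^*$, and it vanishes on
contraction with $e$. So it lies in
$$
S^{j+3}E^*\otimes\widetilde E\otimes S^jH^*,\qquad\dim E=2m,
$$
a space of dimension $O(j^{2m})$. Hence the solutions form an algebraic set of dimension
$O(k^{2m+1})=O(k^{2n+3})$.

In normal coordinates $y$ and a radially parallel frame, the $k$-jet of the coframe
$\nabla e$ is a universal polynomial in these values, and $e=e(0)+y$. Restrict $y$ to a
quaternionic complement of $e(0)\HH$. This gives coordinates on $N$, the section $v=e$,
and a coframe $\vartheta$ whose $k$-jet is again such a polynomial.
\end{proof}

\subsection{Conformal homeomorphisms}

The following lemma is obtained by combining the method of Capogna, Citti, Le Donne and
Ottazzi \cite{cclo} with the estimates of Citti and Mukherjee \cite{cm}. We give the
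argument because the hypotheses in the two papers are stated differently.

\begin{Lemma}\label{conformal}
Let $f$ be a quasiconformal homeomorphism between equiregular sub-Riemannian manifolds of
step two. If its horizontal differential is a similarity almost everywhere, then $f$ is a
smooth diffeomorphism.
\end{Lemma}

\begin{proof}
Let $p$ be the Hausdorff dimension, and let $Xu$ denote the horizontal gradient. We use the
Popp measure. By \cite[\S1]{cclo}, $f^{-1}$ satisfies the same hypothesis, and composition
with $f$ preserves the horizontal Sobolev space $W^{1,p}$ and $p$-harmonic functions. By
\cite[\S1]{cm}, a $p$-harmonic function on a small ball $B_r$ has continuous horizontal
gradient, and
$$
\operatorname*{osc}_{B_{\sigma r}}Xu\leq C\sigma^\alpha
\Bigl(\frac1{|B_r|}\int_{B_r}|Xu|^p\Bigr)^{1/p}\qquad(0<\sigma\leq\tfrac12)
$$
for some $\alpha>0$. It is also shown there that solutions of the corresponding
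nondegenerate equations are smooth. Modifying the equation near $Xu=0$, we see that $u$ is
smooth wherever $Xu\neq0$.

Let $h$ be smooth near $y_0=f(x_0)$, and let $u$ be $p$-harmonic on $B_r(y_0)$ with
boundary values $h$. Test the equation with $u-h$. Monotonicity and the Poincar\'e
inequality give
$$
\int_{B_r}|X(u-h)|^p\leq C\int_{B_r}|u-h|\leq Cr\int_{B_r}|X(u-h)| .
$$
So the mean of $|X(u-h)|^p$ tends to zero with $r$. Together with the oscillation estimate,
this shows that $Xu(y_0)\to Xh(y_0)$. Hence there are smooth $p$-harmonic functions $u_j$
near $y_0$ whose horizontal differentials form a basis.

The functions $u_j\circ f$ are $p$-harmonic, so their horizontal gradients are continuous.
Thus the ratio of the similarity is bounded near $x_0$. The same argument for $f^{-1}$
bounds it away from zero. Therefore $X(u_j\circ f)\neq0$, and $u_j\circ f$ is smooth. For
any smooth $h$, write $Xh=\sum c_jXu_j$ with smooth $c_j$. Then
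$$
X(h\circ f)=\sum(c_j\circ f)\,X(u_j\circ f).
$$
By induction, all iterated horizontal derivatives of $h\circ f$ are continuous, for every
$h$. Hence $f$ is smooth, and so is $f^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} Z. M. Balogh and M. Bonk, Gromov hyperbolicity and the Kobayashi metric on
strictly pseudoconvex domains, Comment. Math. Helv. 75 (2000).

\bibitem{bar} D. E. Barrett, Holomorphic projection and duality for domains in complex
projective space, Trans. Amer. Math. Soc. 368 (2016); arXiv:0810.0858.

\bibitem{biq} O. Biquard, M\'etriques d'Einstein asymptotiquement sym\'etriques,
Ast\'erisque 265 (2000).

\bibitem{bog} A. Boggess, CR manifolds and the tangential Cauchy-Riemann complex,
CRC Press, 1991.

\bibitem{bs} M. Bonk and O. Schramm, Embeddings of Gromov hyperbolic spaces,
Geom. Funct. Anal. 10 (2000).

\bibitem{cs} A. \v Cap and J. Slov\'ak, Parabolic geometries I, Amer. Math. Soc., 2009.

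\bibitem{cclo} L. Capogna, G. Citti, E. Le Donne and A. Ottazzi, Conformality and
$Q$-harmonicity in sub-Riemannian manifolds, J. Math. Pures Appl. 122 (2019);
arXiv:1603.05548.

\bibitem{cm} G. Citti and S. Mukherjee, Regularity of quasi-linear equations with
H\"ormander vector fields of step two, Adv. Math. 408 (2022); arXiv:2110.04377.

\bibitem{dub} L. Dubois, Projective metrics and contraction principles for complex cones,
J. London Math. Soc. 79 (2009).

\bibitem{duc} D. Duchemin, Quaternionic-contact hypersurfaces, arXiv:math/0604147.

\bibitem{imv} S. Ivanov, I. Minchev and D. Vassilev, Quaternionic contact hypersurfaces in
hyper-K\"ahler manifolds, Ann. Mat. Pura Appl. 196 (2017).

\bibitem{kn} H. Kamada and S. Nayatani, Quaternionic CR geometry, Hokkaido Math. J. 42
(2013); arXiv:1302.3659.

\bibitem{mop} S. Marchiafava, L. Ornea and R. Pantilie, Twistor theory for CR quaternionic
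manifolds and related structures, Monatsh. Math. 167 (2012); arXiv:0905.1455.

\bibitem{mm} G. A. Margulis and G. D. Mostow, The differential of a quasi-conformal mapping
of a Carnot-Carath\'eodory space, Geom. Funct. Anal. 5 (1995).

\bibitem{nsw} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector
fields I, Acta Math. 155 (1985).

\bibitem{pan} P. Pansu, M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des
espaces sym\'etriques de rang un, Ann. of Math. 129 (1989).

\bibitem{poi} H. Poincar\'e, Les fonctions analytiques de deux variables et la
repr\'esentation conforme, Rend. Circ. Mat. Palermo 23 (1907).

\bibitem{sal} S. M. Salamon, Differential geometry of quaternionic manifolds,
Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem{san} A. Santi, Almost CR quaternionic manifolds and their immersibility in
$\HH P^n$, arXiv:1311.4072.

\bibitem{zim} A. M. Zimmer, Characterizing the unit ball by its projective automorphism
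group, Geom. Topol. 20 (2016); arXiv:1506.09144.

\end{thebibliography}

\end{document}
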